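# Pairwise Reasoning is Complete for Process Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Compositional methods verify a network of processes by examining a few processes at a time. They are incomplete, and the classical remedy, global auxiliary state, erases the neighborhood structure on which they depend. This work shows that completeness can be had with that structure intact. Every network graph has a fixed assignment of auxiliary variables to its nodes and edges under which each inductive invariant, of each protocol on the graph, follows from a compositional proof over pairs of processes. The auxiliary state consists of polynomially many bits and copies of program variables, so finite-state networks remain finite-state. The pair assertions are only polynomially larger than the global one. The resulting local state space of a process is exact for linear-time properties, including liveness under fairness, and for the universal mu-calculus of observable steps, with no assumption on how processes interact. Pairs cannot be replaced by single neighborhoods on any graph with a cycle, nor by nearby pairs on a ring. The construction respects network automorphisms, and no coarser symmetry is compatible with completeness.

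## 1 Introduction

A distributed protocol is often modeled as a network in which each process shares variables with a few neighbors. Compositional verification avoids the exponential state space of such a network by giving each neighborhood its own assertion and checking that the assertion survives the steps of nearby processes. Namjoshi and Trefler [13,14] combine this method with local symmetry, so that a few representative neighborhoods stand for a whole network. They show that a universal local mu-calculus property which holds in the local state space of a process also holds globally. They obtain the converse only for "outward-facing" interactions. In general, a true property may have no local proof.

There are two standard responses. One is to place assertions on groups of processes [1,7,9]. This gives a hierarchy of proof rules, none of which is complete [9], and a theory of symmetry for such groups is left open in [14]. The other is to add auxiliary variables. This does give completeness [5,12,16,18], but the auxiliary state is global: every process may update it, or every assertion may mention it. After that change every process is a neighbor of every other, and a ring is no longer a ring. A basic question therefore remains. Can reasoning about boundedly many processes at a time be complete, if auxiliary state must be finite and may flow only along the edges of the network?

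In this work, we show that it can, and that the bound is two. We attach to each variable a *clock*, which records what is known at that variable about the most recent accesses to the others. A process merges and updates the clocks on its own edges when it takes a step. The clocks depend on the graph and the variable domains, but not on the transitions or the property.

Bounded clocks are familiar from the theory of asynchronous automata [6,11,20], where they are proved correct on the states that arise in a computation. A compositional proof needs more. It must account for every combination of local states that passes the pairwise tests, reachable or not. Since time stamps are reused, such a combination could be circular, with each of three processes appearing to be ahead of the next. We design clocks for which this cannot happen, and give six conditions, each on two variables, that are inductive and that force global consistency. The main results are as follows.

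- Every global inductive invariant translates, with polynomial overhead, into a pairwise compositional invariant of the clocked network. The strongest pairwise invariant describes the reachable states exactly (Theorem 1 and Corollary 1).
- The local state space of a process, built from this invariant, is simulation equivalent to the global space as observed by that process, and has the same fair traces (Theorem 2).
- Single neighborhoods are incomplete on every graph with a cycle, whatever local auxiliary state is added. On a ring, the pairs must reach across the full diameter. If the reader of an edge may not update its auxiliary variable, no group size suffices (Theorem 3).
- Pairs related by a network automorphism have isomorphic invariants. Nodes that are not so related are separated by some local invariant of a symmetric protocol (Theorem 4).

The processes need not be finite-state. The results concern the power of the proof rule, and do not give a faster model checking algorithm. The clocks grow with the network, and some growth is necessary unless NP = PSPACE.

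## 2 Preliminaries

**Process Networks.** We use the model of [14]. A network has a finite set of nodes and a finite set $X$ of variables: one internal variable for each node, and one variable for each edge. Let $\ell=|X|$. The set $V_n\subseteq X$ consists of the internal variable of node $n$ and the variables on the edges connected to $n$. Every variable lies in some $V_n$. Distinct nodes $m,n$ are *neighbors* if $V_m\cap V_n\neq\emptyset$, and distance is measured in the neighbor relation. We use $m,n,k$ for nodes and $p,q,r,y$ for variables.

A *state* is a valuation of $X$. For states $h,s$ and $W\subseteq X$, the state $h[W\leftarrow s]$ agrees with $s$ on $W$ and with $h$ elsewhere. A *process network* $P$, or protocol, is given by a set of initial states and, for each node $n$, a transition relation $T_n$ on valuations of $V_n$. A *step* of $n$ changes $V_n$ according to $T_n$ and leaves all other variables unchanged. It is said to *access* all of $V_n$. A set of states is an *inductive invariant* if it contains the initial states and is closed under steps.

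**Pairwise Invariants.** Consider a family of assertions $\theta_{mn}=\theta_{nm}$ over $V_m\cup V_n$, where $m=n$ is allowed. For a set $J$ of nodes, let $\theta_J$ be the conjunction of the $\theta_{ij}$ with $i,j\in J$. The family is a *pairwise invariant* if, for all $m,n,k$:

**(Init)** Every initial state satisfies $\theta_{mn}$.

**(Step)** Every step of $k$ from a state satisfying $\theta_{\{m,n,k\}}$ leads to a state satisfying $\theta_{mn}$.

The second condition covers both the steps of the pair and interference by a third process. It mentions at most three neighborhoods. The conjunction of a pairwise invariant is an inductive invariant. The conditions are Horn clauses, so they have a least solution, the *strongest* pairwise invariant $\theta^*$.

A family has *range* $\rho$ if $\theta_{mn}$ is *true* whenever $m$ and $n$ are at distance greater than $\rho$. Range 0 gives the compositional invariants of [14]. An assertion $f$ over $V_n$ is *proved* by $\theta$ if $\theta_{nn}$ implies $f$.

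**Local Auxiliary State.** A *local extension* of $P$ attaches an auxiliary variable to each variable of $X$. A step of $n$ in the extension is a step of $n$ in $P$, together with an assignment to the auxiliary variables attached to $V_n$. The assigned values are a total function of the old values of these auxiliary variables and the old and new values of $V_n$. Initial auxiliary values are a function of the initial state, so they are constants when that state is unique. An assertion over $V_n$ in the extension may mention the attached variables.

The computations of an extension correspond one-to-one to those of $P$, and the neighbor relation is unchanged. The auxiliary variable of an edge may be updated by every process connected to it, even one that only reads the edge. Theorem 3(c) shows that this is necessary.

## 3 Clocks

### 3.1 Stamps

We use the time stamps of Israeli and Li [10], with four digits in place of their three. Let $K=\ell^2$. A *stamp* is a word in $\{0,1,2,3\}^K$. Write $t\prec t'$ if $t\neq t'$ and, at the first position $i$ where they differ, $t'_i=t_i+1 \pmod 4$. Two stamps are *comparable* if they are equal or are related by $\prec$ in one direction. A *chain* is a set of pairwise comparable stamps. The extra digit is what gives part (a) below.

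**Lemma 1.** *(a) Every chain is linearly ordered by $\prec$. (b) For every chain $C$ with at most $K$ elements, there is a stamp $\mathsf{next}(C)$ such that $t\prec\mathsf{next}(C)$ for all $t\in C$.*

**Proof:** (a) The relation $\prec$ is asymmetric, so it suffices to exclude $t\prec t'\prec t''\prec t$. Take the first position at which the three stamps are not all equal. There, each of the three comparisons adds 0 or 1 to the digit, and at least one adds 1. The total is between 1 and 3, yet it must be 0 modulo 4.

(b) We use induction on the word length, for chains with at most that many elements. The empty chain is trivial. Otherwise, let $d$ be the first digit of the largest element of $C$. Every element starts with $d$ or $d-1$. If all start with $d$, take $d+1$ followed by zeros. If not, the tails of those starting with $d$ form a smaller chain of shorter words. Take $d$ followed by a stamp above those tails. **EndProof.**

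### 3.2 The Clocked Network

An *entry* for variable $r$ is a triple consisting of a stamp, a value of $r$, and a *memo*, which is a map from $X$ to stamps. A *cut* $a$ assigns to each $r\in X$ an entry $a_r$ for $r$. We write $\mathsf{val}(a)$ for the state formed by its values and $\mathsf{st}(a)$ for the map formed by its stamps.

A set of entries for $r$ is *ordered* if its stamps form a chain and entries with equal stamps are identical. By Lemma 1(a), the stamps then induce a linear order $<$ on the set. Given an ordered set for each $r$, the cuts built from these entries form a distributive lattice under the componentwise order. Join ($\vee$) and meet ($\wedge$) are the componentwise maximum and minimum.

The auxiliary variable attached to $p$ is its *clock*, which has two parts:

- a *matrix* $M^p$, consisting of a cut $M^p_y$ for each $y\in X$. These cuts are *rows*, and $M^p_y$ is a *$y$-row*. The row $c^p=M^p_p$ is the *view* of $p$;
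- a chain $L^p$ of at most $K+1$ stamps.

Informally, each access to $r$ creates an entry for $r$. The view $c^p$ lists the latest entries known at $p$. The row $M^p_y$ is the view that $y$ had when the entry $c^p_y$ was created. The chain $L^p$ covers the stamps of entries for $p$ that may still be stored somewhere.

In an initial state $s$, every row of every matrix is the same cut. Its values are given by $s$, and all of its stamps, including those in memos, are $0^K$. Each $L^p$ is $\{0^K\}$.

Consider a step of node $k$, and let $D=V_k$. If, for some $r$, the entries for $r$ in the matrices of $D$ are not ordered, the clocks are left unchanged. (We will see that this never occurs in a computation.) Otherwise, they are updated as follows.

1. **Merge.** Let $c=\bigvee_{p\in D}c^p$, and let $R_y=\bigvee_{p\in D}M^p_y$ for each $y\in X$.
2. **Stamp.** For $r\in D$, let $F_r$ be the set of stamps in $L^r$ that equal $w(r)$ for the memo $w$ of some entry of $M^r$. As $M^r$ has $K$ entries, $|F_r|\le K$. Let $t_r=\mathsf{next}(F_r)$, and replace $L^r$ with $F_r\cup\{t_r\}$.
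3. **Record.** Let $c'$ agree with $c$ outside $D$. For $r\in D$, the entry $c'_r$ has stamp $t_r$, the new value of $r$, and memo $\mathsf{st}(c')$.
4. **Copy.** Every $p\in D$ receives the matrix whose $y$-row is $c'$ for $y\in D$, and $R_y$ for $y\notin D$.

This defines a local extension $\widehat P$, the *clocked network*. A clock consists of $O(\ell^5)$ bits and $\ell$ copies of each variable. Thus $\widehat P$ is finite-state if $P$ is.

## 4 Completeness of Pairwise Invariants

The proof has three parts. We first express the effect of a group of steps in a form that can be moved from one context to another. We then state the pair conditions and show that they allow views to be combined. Finally, we show that each step preserves the conditions.

### 4.1 Transfer Systems

A *transfer system* is a family of relations $\rightsquigarrow_W$ on states, for $W\subseteq X$. States related by $\rightsquigarrow_W$ must agree outside $W$, and the following must hold.

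**(T1)** $s\rightsquigarrow_\emptyset s$, and $s\rightsquigarrow_{V_k}s'$ for every step of $k$ from $s$ to $s'$.

**(T2)** If $s\rightsquigarrow_W s'$ and $s'\rightsquigarrow_{W'}s''$, then $s\rightsquigarrow_{W\cup W'}s''$.

**(T3)** If $s\rightsquigarrow_W s'$ and $h$ agrees with $s$ on $W$, then $h\rightsquigarrow_W h[W\leftarrow s']$.

The system *preserves* a set $\Phi$ of states if $\Phi$ contains the initial states and is closed under every $\rightsquigarrow_W$. We use two such systems.

In the *computational* system, $s\rightsquigarrow_W s'$ holds if some finite computation leads from $s$ to $s'$ and the set of variables it accesses is exactly $W$. This system preserves the set of reachable states.

In the *assertional* system for an inductive invariant $\Phi$, $s\rightsquigarrow_W s'$ holds if $s,s'$ agree outside $W$, and $h[W\leftarrow s']\in\Phi$ for every $h\in\Phi$ that agrees with $s$ on $W$. Condition (T1) holds because $\Phi$ is inductive. For (T2), apply the two replacements in turn. Condition (T3) holds because the requirement on $h$ depends only on the values of $s$ and $s'$ on $W$. Taking $h=s$ shows that the system preserves $\Phi$.

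Fix a transfer system that preserves $\Phi$. For cuts $a\le b$, let $\Delta(a,b)=\{r: a_r<b_r\}$. Write $a\sqsubseteq b$ if $a\le b$ and $\mathsf{val}(a)\rightsquigarrow_{\Delta(a,b)}\mathsf{val}(b)$.

**Lemma 2.** *The relation $\sqsubseteq$ is reflexive and transitive. If $a\wedge b\sqsubseteq b$, then $a\sqsubseteq a\vee b$.*

**Proof:** Reflexivity follows from (T1). Transitivity follows from (T2), since $\Delta(a,c)=\Delta(a,b)\cup\Delta(b,c)$ when $a\le b\le c$. For the last claim, both $\Delta(a\wedge b,b)$ and $\Delta(a,a\vee b)$ equal $W=\{r:a_r<b_r\}$. On $W$, we have $a\wedge b=a$ and $a\vee b=b$. Outside $W$, we have $a\vee b=a$. Now apply (T3). **EndProof.**

### 4.2 Coherence

A state of $\widehat P$ is *coherent on* $Z\subseteq X$ if the following hold for all $p,q\in Z$, including $p=q$.

**(C1)** For each $r$, the entries for $r$ in $M^p$ and $M^q$ together form an ordered set.

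**(C2)** For each $y$, $(M^p_y)_y=c^p_y$, and the memo of this entry is $\mathsf{st}(M^p_y)$. The value in $c^p_p$ is the current value of $p$.

**(C3)** If $a=M^p_y$, $b$ is a row of $M^q$, and $a_y\le b_y$, then $a\le b$.

**(C4)** If $a$ is a row of $M^q$, then $a_p\le c^p_p$, and the stamp of $a_p$ is in $L^p$.

**(C5)** If $a$ is a row of $M^q$ and $a\not\le c^p$, then $a\wedge c^p=\bigvee\{M^p_y: c^p_y<a_y\}$.

**(C6)** $\mathsf{val}(c^p)\in\Phi$, and $z\sqsubseteq c^p$ for every join $z$ of a non-empty set of rows of $M^p$.

Condition (C5) reflects the fact that a causal path which leaves the past of $p$ must leave through some variable $y$, at the access recorded by $M^p_y$. Condition (C6) says that whatever $p$ knows beyond $z$ can be replayed from $z$.

Each condition mentions only the variables $p,q$ and their clocks. Nevertheless, (C1) and Lemma 1(a) place all *rows of $Z$*, that is, rows of matrices $M^p$ with $p\in Z$, in one distributive lattice. By (C2) and (C3), every row of $M^p$ is below $c^p$. By (C3), the $y$-rows of $Z$ are linearly ordered by their $y$-entries.

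Call a cut $z$ *aligned with* $p$ if $z\wedge c^p$ is the join of a non-empty set of rows of $M^p$. For non-empty $D\subseteq Z$, let $c^D=\bigvee_{p\in D}c^p$.

**Lemma 3.** *Suppose a state is coherent on $Z$. Let $p,q\in Z$ and $\emptyset\neq D\subseteq Z$.*

*(a) If $c^q\le c^p$, then $c^q=M^p_q$.*

*(b) The following are aligned with $p$: the rows of $M^p$, the rows $a$ of $Z$ with $a\not\le c^p$, the views of members of $Z$, and all non-empty joins of aligned cuts.*

*(c) If $z$ is aligned with every member of $D$, then $z\sqsubseteq z\vee c^D$.*

*(d) For $r\in D$, $c^D_r=c^r_r$. The state $\mathsf{val}(c^D)$ is in $\Phi$ and agrees with the current state on $D$.*

**Proof:** (a) By (C4), $c^p_q\le c^q_q$, so these entries are equal. Thus the $q$-rows $M^p_q$ and $c^q$ have the same $q$-entry, and they are equal by (C3).

(b) The first case is immediate, and the second is (C5). By (a), a view falls under one of these two. The claim for joins follows from distributivity.

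(c) For $p\in D$, (C6) gives $z\wedge c^p\sqsubseteq c^p$, so $z\sqsubseteq z\vee c^p$ by Lemma 2. By (b), $z\vee c^p$ is again aligned with every member of $D$. Repeat for the remaining members and use transitivity.

(d) By (C4), $c^D_r=c^r_r$, and by (C2) this entry holds the current value of $r$. For any $p\in D$, parts (b) and (c) give $c^p\sqsubseteq c^D$. As $\mathsf{val}(c^p)\in\Phi$, so is $\mathsf{val}(c^D)$. **EndProof.**

The next lemma shows that a stamp is never discarded while it is in use. It is the reason for the memos. Stamps within memos are never compared by $\prec$, so they need no protection of their own.

**Lemma 4.** *Suppose a state is coherent on $Z$, and $r\in Z$. For every row $a$ of $Z$, the stamp of $a_r$ belongs to the set $F_r$ computed from the clock of $r$.*

**Proof:** By (C4), the stamp is in $L^r$. It remains to find it in a memo of $M^r$. Let $a=M^q_y$.

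Suppose $a\not\le c^r$. As $a_r\le c^r_r$, (C5) gives some $y'$ with $(M^r_{y'})_r=a_r$. By (C2), the memo of $c^r_{y'}$ maps $r$ to the stamp of $a_r$.

Suppose $a\le c^r$. Then $c^q_y=a_y\le c^r_y$, so $c^q_y$ is the $y$-entry of $c^q\wedge c^r$. Since $c^q$ is aligned with $r$, this entry occurs in $M^r$. By (C2) for $q$, its memo is $\mathsf{st}(a)$. **EndProof.**

### 4.3 Preservation of Coherence

**Lemma 5.** *Suppose a state is coherent on $Z$, and $V_k\subseteq Z$. Then every step of $k$ leads to a state that is coherent on $Z$.*

**Proof:** We use the notation of Section 3.2, so $D=V_k$ and $c=c^D$. The symbols $M^p$ and $c^p$ refer to the state before the step, and *old rows* are the rows of $Z$ in that state. By (C1), the four update operations are carried out.

Since the $y$-rows are linearly ordered, $R_y=M^p_y$ for any $p\in D$ that maximizes $c^p_y$. In particular, $(R_y)_y=c_y$ and $R_y\le c$. Hence every $y$-row after the step is either an old $y$-row or, if $y\in D$, possibly $c'$.

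*(C1).* The only new entries are the $c'_r$ with $r\in D$. By Lemmas 4 and 1(b), $t_r$ is above the stamp of every old entry for $r$. So the old and new entries for each variable together form an ordered set, and we work in the resulting lattice. With (C4), we obtain

$$c\le c',\qquad a_r\le c_r<c'_r\quad\text{for every old row } a \text{ and every } r\in D. \tag{1}$$

*(C2).* Nothing changes for $p\notin D$. For $p\in D$, the condition holds by construction for rows $y\in D$. For $y\notin D$, it is inherited from the old matrix that supplies $R_y$, since $c'_y=c_y$.

*(C3).* Let $a$ be a $y$-row and $b$ a row after the step, with $a_y\le b_y$. If both are old, there is nothing to prove. If $a=c'$, then $y\in D$, and (1) forces $b=c'$. Suppose that $a$ is old and $b=c'$. Then $a_y\le c_y$, by (1) if $y\in D$, and because $c'_y=c_y$ otherwise. So $a_y\le c^p_y$ for some $p\in D$, and the old (C3) gives $a\le c^p\le c'$.

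*(C4).* For $p\in D$, the condition follows from (1) and Lemma 4. For $p\notin D$, the clock of $p$ is unchanged, and every entry for $p$ is an old one.

*(C5) for $p\notin D$.* The matrix $M^p$ is unchanged, so only the row $a=c'$ needs attention. If $c^p_y<c'_y$, then $M^p_y\le c'\wedge c^p$, by (C3) as just established. Conversely, fix $r$. We need some $y$ with $c^p_y<c'_y$ such that $(M^p_y)_r=(c'\wedge c^p)_r$.

If $c^p_r<c'_r$, take $y=r$. Otherwise $r\notin D$ by (1), so $(c'\wedge c^p)_r=c'_r=c^q_r$ for some $q\in D$. There are two cases.

- If $c^q\not\le c^p$, the old (C5) gives $y$ with $c^p_y<c^q_y\le c'_y$ and $(M^p_y)_r=c^q_r$.
- If $c^q\le c^p$, then $c^q=M^p_q$ by Lemma 3(a), and $c^p_q<c'_q$ by (1). Take $y=q$.

*(C5) for $p\in D$.* Let $a$ be a row after the step with $a\not\le c'$. Then $a$ is old, and $a\not\le c^q$ for every $q\in D$. Let $Y=\{y:c_y<a_y\}$. By (1), $Y$ is disjoint from $D$ and equals $\{y:c'_y<a_y\}$. So we must show that $a\wedge c'=\bigvee_{y\in Y}R_y$. By (1), distributivity and the old (C5),

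$$a\wedge c'=a\wedge c=\bigvee_{q\in D}(a\wedge c^q)=\bigvee\mathcal F,\qquad\text{where }\mathcal F=\{M^q_y: q\in D,\ c^q_y<a_y\}.$$

Each $R_y$ with $y\in Y$ belongs to $\mathcal F$. Conversely, let $b$ be a maximal element of $\mathcal F$, say $b=M^q_y$ with $b_y=c^q_y<a_y$. Suppose $y\notin Y$. Then $(a\wedge c)_y=a_y$, so some $b'\in\mathcal F$ has $b'_y=a_y>b_y$. By (C3), $b'$ is strictly above $b$, which contradicts maximality. Hence $y\in Y$ and $b\le R_y$. The two joins are therefore equal.

*(C6).* Nothing changes for $p\notin D$. By Lemma 3(d), $\mathsf{val}(c)$ is in $\Phi$ and agrees with the current state on $D$. So the same transition of $k$ leads from $\mathsf{val}(c)$ to $\mathsf{val}(c')$. As $\Delta(c,c')=D$, (T1) gives $c\sqsubseteq c'$, and hence $\mathsf{val}(c')\in\Phi$.

Let $z$ be a non-empty join of rows of the new matrix. If $c'$ is among them, then $z=c'$. Otherwise, $z$ is a join of rows $R_y$. Each $R_y$ is aligned with each $p\in D$: either $c^p_y=c_y$ and $R_y=M^p_y$, or $c^p_y<c_y$ and $R_y\not\le c^p$. By Lemma 3(b,c), $z\sqsubseteq z\vee c=c\sqsubseteq c'$. **EndProof.**

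### 4.4 The Completeness Theorem

**Theorem 1.** *Let $\Phi$ be an inductive invariant of a process network $P$. The clocked network $\widehat P$ has a pairwise invariant $\theta$ with the following properties.*

*(a) The conjunction of all $\theta_{mn}$ implies $\Phi$.*

*(b) Every valuation satisfying $\theta_{mn}$ agrees with some state of $\Phi$ on the original variables of $V_m\cup V_n$.*

*(c) Each $\theta_{mn}$ is a universally quantified Boolean combination of instances of $\Phi$, equalities, and tests on bits. Its size is polynomial in $\ell$ and the size of $\Phi$.*

**Proof:** Take any transfer system that preserves $\Phi$, and let $\theta_{mn}$ state coherence on $V_m\cup V_n$. In an initial state all rows are equal, so (C1)–(C6) hold. This gives (Init). Each condition concerns two variables, so $\theta_{\{m,n,k\}}$ is equivalent to coherence on $V_m\cup V_n\cup V_k$. Lemma 5 then gives (Step). Parts (a) and (b) are Lemma 3(d), for $D=X$ and $D=V_m\cup V_n$, respectively.

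For (c), choose the assertional system. Conditions (C1)–(C5) are quantifier-free and of polynomial size. Condition (C6) quantifies universally over a set of rows, given by $\ell$ bits, over their join $z$, and over states $h,h'$. It asserts $\Phi(\mathsf{val}(c^p))$, and that $\Phi(h)$ implies $\Phi(h')$ whenever $h$ agrees with $\mathsf{val}(z)$ on $W=\Delta(z,c^p)$ and $h'=h[W\leftarrow\mathsf{val}(c^p)]$. **EndProof.**

Taking $\Phi$ to be the set of reachable states, we obtain:

**Corollary 1.** *Let $\theta^*$ be the strongest pairwise invariant of $\widehat P$. With the clocks erased, its conjunction is exactly the set of reachable states of $P$, and $\theta^*_{mn}$ is exactly the projection of that set on $V_m\cup V_n$. In particular, $\theta^*$ proves every local assertion that is invariant in $P$.*

The construction is uniform in the graph. Hence a local assertion is invariant throughout a parameterized family if, and only if, it has a pairwise proof in every clocked member of the family.

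The auxiliary state cannot be made very small. Invariance is PSPACE-complete for lines of constant-size processes, which can simulate linear-bounded automata. If $O(\log\ell)$ auxiliary bits per variable always sufficed, the tables for the updates and for the assertions would form a certificate checkable in polynomial time, and NP would equal PSPACE.

## 5 Exactness of Local State Spaces

Fix a node $n$. As in [14], let $G_n$ be the transition system of $P$ in which the steps of $n$ and of its neighbors are labeled with the moving node, and all other steps are labeled $\tau$. Propositions refer to the original variables of $V_n$. Let $\overline G_n$ be the system on the same states with a transition labeled $m$ for each path labeled $\tau^*;m$ in $G_n$. The *trace* of a computation is its sequence of labels and values of $V_n$, with the $\tau$ steps dropped. A computation is *fair* if every process takes infinitely many steps.

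Given a local extension and a pairwise invariant $\theta$, the *local state space* $H^\theta_n$ is defined as follows. Its states are the valuations of $V_n$, with auxiliary variables, that satisfy $\theta_{nn}$. Its initial states are the restrictions of initial states. For $m$ equal to $n$ or a neighbor of $n$, it has a transition from $u$ to $u'$ labeled $m$ if some step of $m$, from a state satisfying $\theta_{\{m,n\}}$, changes $V_n$ from $u$ to $u'$. For range 0, this is the local space of [14].

Every $H_n^\theta$ simulates $\overline G_n$. To see this, relate $s$ to $u$ if some reachable state of the extension has original part $s$ and restriction $u$. A $\tau$ step leaves $u$ unchanged, and every other step is a transition of $H^\theta_n$.

Let $H_n$ be the local space for $\widehat P$ and $\theta^*$. For a state $u$ of $H_n$, let $c(u)$ be the join of its views. A transition from $u$ to $u'$ *advances* $r$ if $c(u)_r\ne c(u')_r$. A path of $H_n$ is *fair* if it advances every variable infinitely often. This expresses the fairness of distant processes as a condition on the local space.

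**Theorem 2.** *For every process network and every node $n$, the systems $H_n$ and $\overline G_n$ simulate each other. If the network is connected, the fair paths of $H_n$ and the fair computations of $P$ have the same traces.*

**Proof:** We use the computational transfer system. By the proof of Theorem 1, $\theta^*_{mn}$ implies coherence on $V_m\cup V_n$ for this system. We show that the map $u\mapsto\mathsf{val}(c(u))$ is a simulation from $H_n$ to $\overline G_n$. It sends initial states to initial states, and it preserves propositions by Lemma 3(d).

Consider a transition from $u$ to $u'$ labeled $m$. It arises from a state coherent on $V_m\cup V_n$. Let $z=c(u)$ and $D=V_m$, and let $c,c'$ be as in the update. By Lemma 3(b,c), $z\sqsubseteq z\vee c$. So some computation leads from $\mathsf{val}(z)$ to $\mathsf{val}(z\vee c)$ and accesses exactly $W=\Delta(z,z\vee c)$. By (C4), $W$ is disjoint from $V_n$. Hence every step of that computation is a $\tau$ step.

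Again by (C4), $z\vee c$ agrees with $c$ on $D$. So the given transition of $m$ leads from $\mathsf{val}(z\vee c)$ to $\mathsf{val}(z\vee c')$. As $D$ meets $V_n$ and $c'$ is above the views it replaces, $z\vee c'=c(u')$. We have found the required path labeled $\tau^*;m$. The variables it accesses are those in $W\cup D=\Delta(c(u),c(u'))$, which are exactly the advanced ones.

Concatenating these paths turns a fair path of $H_n$ into a computation with the same trace that accesses every variable infinitely often. An internal variable is accessed only by its own process, so this computation is fair.

Conversely, take a fair computation of $P$, and add the clocks. Its restriction to $V_n$ gives a path of $H_n$ with the same trace. All of its states are coherent on $X$. By Lemma 4, each new entry is above all stored entries for the same variable. So, at any time, the order on stored entries is their order of creation.

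Fix a variable $r$ and a time $i$. By fairness and connectivity, there are steps after time $i$, in order, by nodes $k_0,\dots,k_j=n$, where $r\in V_{k_0}$ and consecutive nodes are neighbors. The first of these steps creates an entry for $r$. Views never move back to an earlier entry, and each of the later steps passes on this entry or a newer one. Thus $c(u)_r$ is eventually an entry created after time $i$, and some transition after time $i$ advances $r$. Hence the path is fair. **EndProof.**

Universal formulas of the local mu-calculus [14] are built from literals, variables, $\wedge$, $\vee$, fixpoints, and the operators $\mathsf A[\varphi\,\mathsf W_m\,\psi]$. Such an operator says that every path labeled $\tau^*;m$ either satisfies $\varphi$ before its last step or satisfies $\psi$ after it.

**Corollary 2.** *(a) In a connected network, a linear-time property of traces at $n$ holds for all fair computations if, and only if, it holds for all fair paths of $H_n$.*

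*(b) A universal local mu-calculus formula in which every $\mathsf W$ has a propositional left operand holds initially in $G_n$ if, and only if, it holds initially in $H_n$.*

*(c) A universal local mu-calculus formula that holds initially in $H_n^\theta$, for any local extension and any pairwise invariant $\theta$, holds initially in $H_n$.*

**Proof:** Part (a) is immediate. Write $[m]\psi$ for "every $m$-successor satisfies $\psi$". Propositions do not change on $\tau$ steps. So, for propositional $\varphi$, the formula $\mathsf A[\varphi\,\mathsf W_m\,\psi]$ on $G_n$ means $\varphi\vee[m]\psi$ on $\overline G_n$. On a local space, which has no $\tau$ steps, this equivalence holds for all $\varphi$. The standard universal mu-calculus is preserved from a simulating system to the simulated one. This gives (b). It also gives (c), as $H_n^\theta$ simulates $\overline G_n$, which simulates $H_n$. **EndProof.**

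For instance, "every hungry process eventually eats" is decided exactly on a single local space, even when its truth depends on the progress of distant processes.

The restriction in (b) cannot be removed by any choice of auxiliary state. Take a ring $n,m_1,k,m_2$ in which $k$ irrevocably enables exactly one of $m_1$ and $m_2$. The formula $\mathsf A[\,\mathsf A[\mathit{false}\,\mathsf W_{m_2}\,\mathit{false}]\;\mathsf W_{m_1}\,\mathit{false}]$ says that a step of $m_2$ becomes impossible before $m_1$ moves. It holds in $G_n$. It fails in every $H_n^\theta$, since the initial state there has transitions with both labels.

## 6 Limits of Locality and Symmetry

In this section, each edge joins two distinct nodes, and two nodes are joined by at most one edge.

### 6.1 Weaker Rules are Incomplete

**Theorem 3.** *The following hold even if auxiliary variables may have infinite domains.*

*(a) Every graph with a cycle carries a finite-state protocol with an invariant local assertion that is not proved by any invariant of range 0, in any local extension.*

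*(b) On a ring of $\nu\ge3$ nodes, the same is true for every range $\rho<\lfloor\nu/2\rfloor$.*

*(c) Suppose the auxiliary variable of an edge may be changed only by a process that writes the edge. Then for every $g$, some finite-state protocol has an invariant that is not implied by any family of invariant assertions over groups of $g$ nodes, in any such extension.*

**Proof:** For (a) and (b), we use a covering argument in the manner of Angluin [2]. Take a cycle through a node $n_0$, with all edges initially empty. Node $n_0$ chooses a bit once, stores it, and writes it on its outgoing cycle edge. Every other node of the cycle copies its incoming cycle edge to its outgoing one. The remaining nodes are idle. The assertion $f$ says that if $n_0$ has chosen a bit and its incoming edge holds a bit, then the two agree. Clearly, $f$ is invariant.

Suppose $\theta$ has range $\rho$ and proves $f$ in some local extension, where $\rho=0$ in case (a). Form a double cover by taking two copies of the network and crossing the two copies of one cycle edge. Give each node of the cover the extended process of its original. Give each pair at distance at most $\rho$ the assertion of its original pair, and give all other pairs *true*. The initial state is unique, so (Init) holds in the cover.

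The (Step) condition for $m,n,k$ is trivial unless $m,n$ are within distance $\rho$ and $k$ equals or neighbors one of them. In that case, the projection to the original network is injective on $V_m\cup V_n\cup V_k$ and preserves the distances among the three nodes. In (a), this is because $m=n$ and there are no parallel edges. In (b), it is because the nodes lie on an arc of length at most $\rho+1\le\nu/2$, which touches at most $\rho+3\le\nu$ edges. So the condition is a renamed copy of one that holds in the original network.

It follows that $f$ is invariant in the cover. But there the cycle has become a single cycle through both copies of $n_0$. If these choose different bits, $f$ is violated.

For (c), take a ring of $\nu>\max(2g,2)$ nodes, where edge $e_i$ is written by node $i$ and read by node $i+1$. Node $i$ takes two steps. It first changes $e_i$ from 0 to 1, and then copies $e_{i-1}$ to its internal variable. The last node to copy obtains 1, so it is invariant that not all nodes have copied 0.

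Let $\sigma_i$ be the values of $e_i$ and of the internal variable of $i$, with their auxiliary variables, after $i$ has taken both steps while $i-1$ has taken none. By the restriction on updates, these values do not depend on the other nodes. Together, the $\sigma_i$ form a state $\sigma$ that violates the invariant.

For any $j$, run the nodes to completion in the order $j-1,j-2,\dots,j+1,j$. The resulting state agrees with $\sigma$ except on variables that belong only to $V_j$ and $V_{j+1}$. A group of $g$ nodes avoids both $j$ and $j+1$ for some $j$. So $\sigma$ satisfies every invariant assertion over that group. **EndProof.**

On a ring, range $\lfloor\nu/2\rfloor$ includes all pairs. Theorems 1 and 3(b) therefore give the exact range at which the rule becomes complete.

### 6.2 Symmetry for Pairs

Consider a network built from tiles, as in [14]. Each node has a type. The type fixes a set of named directions and, for each direction, the type of the neighbor there and the direction leading back. We assume that the two ends of an edge differ in type or in direction. A protocol is *tiled* if its initial values and transitions depend only on types and directions. An *automorphism* is a permutation of the nodes that preserves types and commutes with moving in each direction.

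All nodes of one type are balanced, and the method of [14] treats them alike. A complete method can identify exactly those nodes that are related by an automorphism.

**Theorem 4.** *Let $m,n$ be nodes of the same type in a connected network built from tiles.*

*(a) If an automorphism $\pi$ maps $m$ to $n$, then for every tiled protocol, $\pi$ maps each assertion $\theta^*_{ij}$ of the clocked network to $\theta^*_{\pi(i)\pi(j)}$. In particular, $H_m$ and $H_n$ are isomorphic up to $\pi$.*

*(b) If there is no such automorphism, then some finite-state tiled protocol has a local assertion that is invariant at one of $m,n$ and not at the other.*

**Proof:** (a) The map $\pi$ permutes the variables. It acts on clocks by permuting the indices of rows, entries and memos. The initial values and the four update operations commute with this action. So $\pi$ permutes the (Init) and (Step) conditions, and hence preserves their least solution.

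(b) The same direction words can be followed from $m$ and from $n$, and they pass through the same types. Suppose that the same words return to their starting point from both nodes. Two words with the same final type have a common endpoint exactly when the first, followed by the reversal of the second, returns to the start. So mapping the endpoint of each word from $m$ to its endpoint from $n$ is well defined and injective. By connectivity, it is an automorphism that maps $m$ to $n$, contrary to assumption.

Hence some word $\delta$, of length $j$, returns to the start from one node, say $m$, but not from $n$. Give each edge $j$ registers, initially empty. Each node of the type of $m$ may choose a bit once, store it, and write it to register 1 of its edge in the first direction of $\delta$. For $1\le i<j$, each node of the type reached after $i$ moves may copy register $i$, on the edge by which move $i$ arrives, to register $i+1$, on the edge by which move $i+1$ leaves.

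Walks can be retraced uniquely. So register $j$ on the final edge of a $\delta$-walk can receive only the bit chosen at the start of that walk. Consider the assertion that a node's own bit agrees with register $j$ on its arrival edge, whenever both are present. It is invariant at $m$. It is not invariant at $n$, since the $\delta$-walk that ends at $n$ starts at another node. **EndProof.**

Thus it suffices to compute one assertion for each orbit of pairs. On a uniform ring of $\nu$ nodes, there are $\lfloor\nu/2\rfloor+1$ such orbits.

## 7 Discussion and Related Work

We have shown that finite auxiliary state, carried along the existing edges of a network, collapses the hierarchy of group invariants to its second level. The first level remains incomplete on every graph with a cycle. The results also bear on the question in [14] about symmetry for groups of processes. Once all pairs are allowed, larger groups prove no further invariants, and the symmetry that can be used for every protocol is that of the automorphism group. The further savings of local symmetry necessarily come with incompleteness.

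Completeness through auxiliary variables goes back to Owicki [16]. Cohen and Namjoshi [5] automate it by exposing predicates on internal state as shared variables, and Namjoshi [12] treats the parameterized case. Schüssele et al. [18] extract compact auxiliary state from interleaving proofs. In these constructions the auxiliary state is global. Trace-based proof systems (see [17]) use local histories. Those histories are unbounded, and the final entailment combines the assertions of all processes. Here the state is finite, and a local property follows from the assertion for its own neighborhood.

Invariants over groups are studied in [1,7,9], and Hoenicke et al. [9] show that the hierarchy is strict without auxiliary state. Cheng and Farzan [4] develop a local notion of symmetry for tuples of nodes in general topologies. They prove completeness relative to the existence of a universally quantified invariant. Theorem 1 starts from an arbitrary inductive invariant, but its auxiliary state depends on the network. Attie [3] uses time stamps to rewrite any finite-state program into a pairwise normal form. That result concerns the syntax of programs, and it gives every two processes variables in common.

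The clocks draw on several earlier ideas. Matrices of time stamps appear in [19], and the stamps are adapted from [10]. The use of second-hand information to recycle stamps is the gossip technique of Zielonka [20], Cori, Métivier and Zielonka [6], and Mukund and Sohoni [11]. That pairwise compatible causal histories are jointly compatible is the coherence property of event structures [15]. Hodkinson and Otto [8] give a static, finite analogue for hypergraphs. The new ingredient is a bounded, locally updated clock whose correctness is itself inductive over pairs, and which carries an arbitrary global invariant with it.

We have not addressed the decision problem for parameterized compositional model checking of the local mu-calculus, which is also raised in [14]. It would be useful to know which parameterized families admit pairwise proofs with auxiliary state independent of the network size, and how far the $O(\ell^5)$ bound on the clocks can be reduced.

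## References

1. Abdulla, P.A., Haziza, F., Holík, L.: All for the price of few. In: VMCAI (2013)
2. Angluin, D.: Local and global properties in networks of processors. In: STOC (1980)
3. Attie, P.C.: Finite-state concurrent programs can be expressed pairwise. arXiv:0801.0677 (2008)
4. Cheng, R., Farzan, A.: Symmetric proofs of parameterized programs. arXiv:2601.18745 (2026)
5. Cohen, A., Namjoshi, K.S.: Local proofs for global safety properties. Formal Methods Syst. Des. 34(2) (2009)
6. Cori, R., Métivier, Y., Zielonka, W.: Asynchronous mappings and asynchronous cellular automata. Inf. Comput. 106(2) (1993)
7. Gurfinkel, A., Shoham, S., Meshman, Y.: SMT-based verification of parameterized systems. In: FSE (2016)
8. Hodkinson, I., Otto, M.: Finite conformal hypergraph covers and Gaifman cliques in finite structures. Bull. Symb. Log. 9(3) (2003)
9. Hoenicke, J., Majumdar, R., Podelski, A.: Thread modularity at many levels: a pearl in compositional verification. In: POPL (2017)
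10. Israeli, A., Li, M.: Bounded time-stamps. Distrib. Comput. 6(4) (1993)
11. Mukund, M., Sohoni, M.: Keeping track of the latest gossip in a distributed system. Distrib. Comput. 10(3) (1997)
12. Namjoshi, K.S.: Symmetry and completeness in the analysis of parameterized systems. In: VMCAI (2007)
13. Namjoshi, K.S., Trefler, R.J.: Parameterized compositional model checking. In: TACAS (2016)
14. Namjoshi, K.S., Trefler, R.J.: Symmetry reduction for the local mu-calculus. In: TACAS (2018); arXiv version (2019)
15. Nielsen, M., Plotkin, G., Winskel, G.: Petri nets, event structures and domains, part I. Theor. Comput. Sci. 13 (1981)
16. Owicki, S.: Axiomatic proof techniques for parallel programs. Ph.D. thesis, Cornell University (1975)
17. de Roever, W.-P., et al.: Concurrency Verification: Introduction to Compositional and Noncompositional Methods. Cambridge University Press (2001)
18. Schüssele, F., Zumkeller, M., Lagunes-Rochin, M., Klumpp, D.: The ghosts of empires: extracting modularity from interleaving-based proofs. arXiv:2511.20369 (2025)
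19. Wuu, G.T.J., Bernstein, A.J.: Efficient solutions to the replicated log and dictionary problems. In: PODC (1984)
20. Zielonka, W.: Notes on finite asynchronous automata. RAIRO Theor. Inform. Appl. 21(2) (1987)
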